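\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,slashed,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calE}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\calP}{\mathcal P}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\mathrm d}
\newcommand{\uL}{\underline L}
\newcommand{\ualp}{\underline\alpha}
\newcommand{\sD}{\slashed D}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\dvg}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\par\vspace{.5em}\noindent{\bf #1.} }

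\begin{document}

\title[A short proof of GWP and scattering for (4+1)-d MKG]
{A short proof of global well-posedness and scattering for the
(4+1)-dimensional Maxwell-Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that the energy critical Maxwell-Klein-Gordon
equation on $\R^{1+4}$ is globally well-posed, and that its solutions
scatter, for all data of finite energy. Their proof combines a
continuation criterion, formulated in terms of energy dispersion, with a
long blow-up analysis. We keep the criterion and replace the blow-up
analysis by a direct estimate: if almost all of the energy starts in a
small ball, then the scalar field disperses at an explicit logarithmic
rate. The estimate follows from the dilation identity, used with two
weights, and from equipartition of energy for the linear wave equation.
No limiting solution is extracted and no rigidity theorem is needed.
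\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of Oh and Tataru
\cite{OT3}, on large solutions of the Maxwell-Klein-Gordon equation in
$\R^{1+4}$. Section~\ref{subsec:system} fixes the setting.
Section~\ref{subsec:main} states the theorem and the new estimate from
which we derive it. Like \cite{OT3}, we start from the local theory of
\cite{OT1} and the energy dispersion criterion of \cite{OT2}. These
results are quoted in Section~\ref{subsec:prev} and are not reproved.
The part of the argument that we replace is the whole of \cite{OT3},
and no result of that paper is used.

\subsection{The $(4+1)$-dimensional Maxwell-Klein-Gordon system}
\label{subsec:system}
Equip $\R^{1+4}$ with the metric $m=\mathrm{diag}(-1,1,1,1,1)$. The
unknowns are a real 1-form $A$ and a complex function $\phi$. With
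$D_\mu=\rd_\mu+iA_\mu$ and $F_{\mu\nu}=\rd_\mu A_\nu-\rd_\nu A_\mu$, the
system reads
\begin{equation}\label{eq:MKG}\tag{MKG}
 \rd^\mu F_{\nu\mu}=J_\nu:=\Im(\phi\overline{D_\nu\phi}),
 \qquad D^\mu D_\mu\phi=0 .
\end{equation}
It is preserved by the gauge transformations
$(A,\phi)\mapsto(A-\ud\chi,e^{i\chi}\phi)$, by translations and by time
reversal. It is also preserved by the scaling
$(A,\phi)\mapsto\lambda(A,\phi)(\lambda t,\lambda x)$, which leaves the
total energy unchanged. The energy of a set $O\subseteq\R^4$ at time $t$
is
\[
 \calE_O(t)=\frac12\int_O\Big(\sum_{\mu<\nu}F_{\mu\nu}^2
 +\sum_\mu\abs{D_\mu\phi}^2\Big)(t,x)\,\ud x .
\]

The \emph{data} of a solution at a given time are
$(a,e,f,g)=(A_j,F_{0j},\phi,D_t\phi)$. They satisfy the Gauss equation
$\dvg e=\Im(f\bar g)$. We write $\mathcal H^1$ for the set of solutions
of the Gauss equation with $a,f\in\dot H^1(\R^4)\subset L^4(\R^4)$ and
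$e,g\in L^2(\R^4)$. Data, or solutions, are called \emph{Coulomb} if
$\dvg a=0$, respectively $\dvg A_x=0$, where $A_x=(A_1,\dots,A_4)$.

\subsection{Statement of the main theorem}\label{subsec:main}
We work in the solution class of \cite{OT1,OT2}. There a solution is
called \emph{classical} if $A,\phi\in C^k_tH^n_x$ for all $k$ and $n$.

\begin{definition}\label{def:adm}
A pair $(A,\phi)$ is an \emph{admissible solution} on an interval $I$ if
there are classical solutions of \eqref{eq:MKG} that converge to it in
$C_t\dot H^1_x$, and whose time derivatives converge to
$\rd_t(A,\phi)$ in $C_tL^2_x$, on each compact subinterval of $I$.
\end{definition}

Let $S^1$ and $Y^1$ be the space-time norms of \cite{KST,OT1,OT2}, and put
\[
 \nrm{(A,\phi)}_{S[I]}=\nrm{A_0}_{Y^1(I\times\R^4)}
 +\nrm{A_x}_{S^1(I\times\R^4)}+\nrm{\phi}_{S^1(I\times\R^4)} .
\]
These norms enter only through the statements of
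Section~\ref{subsec:prev}.

\begin{theorem}[Main Theorem; {\cite[Theorem 1.3]{OT3}}]\label{thm:main}
Every Coulomb data set in $\mathcal H^1$ is the data at $t=0$ of a unique
admissible Coulomb solution $(A,\phi)$ of \eqref{eq:MKG} on $\R^{1+4}$,
and $\nrm{(A,\phi)}_{S[\R]}<\infty$.
\end{theorem}

\begin{remark}
By \cite[Theorem 1.6]{OT2}, finiteness of this norm implies scattering.
As $t\to\pm\infty$, in the energy norm, $A_x$ approaches a free wave and
$\phi$ approaches a solution of
$(\Box+2iA^{\mathrm{free}}_j\rd^j)\psi=0$. Here $A_x^{\mathrm{free}}$ is
the free wave with the same Cauchy data as $A_x$ at $t=0$.
\end{remark}

To state the new estimate, let $B_R$ be the ball of radius $R$ about the
origin, $r=\abs x$ and $L=\rd_t+\rd_r$. Let $\sD\phi$ be the part of
$D\phi$ tangent to the spheres $\rd B_r$. We measure the energy of
$\phi$ that is not outgoing by
\[
 G(t)=\int_{\R^4}\Big(\abs{D_L\phi}^2+\abs{\sD\phi}^2
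 +\frac{\abs\phi^2}{r^2}\Big)(t,x)\,\ud x .
\]
With $P_k$ the Littlewood-Paley projections in $x$, the \emph{energy
dispersion} at time $t$ is
\[
 \nrm{\phi[t]}_{ED}=\sup_{k\in\mathbb Z}\Big(2^{-k}\nrm{P_k\phi(t)}_{L^\infty}
 +2^{-2k}\nrm{P_k\rd_t\phi(t)}_{L^\infty}\Big).
\]

\begin{theorem}[Dispersion of localized solutions]\label{thm:disp}
Let $T\ge3$ and $t_0>0$. Let $(A,\phi)$ be an admissible Coulomb solution
on $[t_0,Tt_0]$ with energy at most $E$, and suppose that
$\calE_{\R^4\setminus B_{t_0}}(t_0)\le T^{-3}$. Then
\begin{equation}\label{eq:disp}
 G(Tt_0)\le C(E)(\log T)^{-\frac3{16}},\qquad
 \nrm{\phi[Tt_0]}_{ED}\le C(E)(\log T)^{-\frac9{128}} .
\end{equation}
\end{theorem}

\subsection{A brief history and broader context}
We list the work closest to this article and what we take from it.

\medskip
\emph{1. Critical regularity.} Rodnianski and Tao \cite{RT} proved global
regularity for small critical data in six or more space dimensions.
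Krieger, Sterbenz and Tataru \cite{KST} reached the energy critical
dimension. Large data were treated by Oh and Tataru
\cite{OT1,OT2,OT3}, and independently by Krieger and L\"uhrmann
\cite{KL}, who used concentration compactness and rigidity. The latter
paper also bounds the $S^1$ norm by a function of the energy. That bound
is not part of Theorem~\ref{thm:main}, and we do not prove it.

\medskip
\emph{2. Energy dispersion and blow-up analysis.} The strategy of
\cite{OT2,OT3} comes from the work of Sterbenz and Tataru on wave maps
\cite{ST1,ST2}. In \cite{OT3}, failure of the dispersion criterion leads,
through rescaling and a local compactness theorem, to a weak solution
that is stationary or self-similar. This solution is then shown to be
smooth, and finally to be trivial. Null concentration is excluded by a
separate argument. Theorem~\ref{thm:disp} replaces all of these steps.

\medskip
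\emph{3. Morawetz estimates.} Let $S=t\rd_t+r\rd_r$ and
$\rho=\sqrt{t^2-r^2}$. For wave maps the multiplier $S/\rho$ goes back to
Grillakis; see \cite{Tao,ST2}. Our Proposition~\ref{prop:mono} is a
variant of the formula of \cite[Section 5]{OT3} for \eqref{eq:MKG}, with
a different lower order term. Moving the vertex of the cone to regularize
$1/\rho$, and using monotonicity to carry information from one time scale
to another, are also ideas of \cite{ST2,OT3}. Related weighted
multipliers appear in \cite{LS}. The splitting of the energy of
$r^{3/2}\phi$ into incoming and outgoing parts is used for semilinear
equations by Shen \cite{Shen}.

\medskip
\emph{4. The dilation identity.} For the defocusing energy critical wave
equation the bulk term of the dilation identity has a sign. This gives
non-concentration at the tip of a cone \cite{Struwe,Gr} and decay of the
potential energy at infinity \cite{BS}. Our argument follows that model.
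For \eqref{eq:MKG} the bulk term has no sign, and we control it by
equipartition of energy, a classical property of linear waves \cite{Br}.

\section{Overview of the proof}

By scaling we take $t_0=1$ in Theorem~\ref{thm:disp}, so that almost all
of the energy stays in the cone $r\le t$. The proof has three steps.

\subsubsection*{The scalar field decays on average}
The multiplier used in \cite{OT3} is $\rho^{-1}(S+1)$. Its bulk term
vanishes on self-similar solutions, so it measures only the failure of
self-similarity. We use $\rho^{-1}(S+\frac32)$ instead, that is, the
dilation current divided by $\rho$. The bulk term now controls
$t^{-1}(\abs{\sD\phi}^2+r^{-2}\abs\phi^2)$ up to the boundary of the
cone. An anisotropic Sobolev inequality then gives
\[
 \int_1^T\nrm{\phi(t)}_{L^4}^{8/3}\,\frac{\ud t}t\lesssim_E1 .
\]

\subsubsection*{The whole solution is outgoing at some time}
The dilation energy $Q(t)$ is nonnegative, and $Q(t)/t$ measures the
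energy of $(A,\phi)$ that is not moving outward along the cone. The rate
of change of $Q$ is the magnetic energy minus the electric energy. The
Maxwell equation is linear in $A$ apart from the current $J$, and
$\nrm J_{\dot H^{-1}}\lesssim_E\nrm\phi_{L^4}$. Equipartition therefore
gives
\[
 Q(\tau)\lesssim_E1+\int_1^\tau\nrm{\phi(t)}_{L^4}\,\ud t .
\]
By the first step, $Q(\tau)/\tau$ is small for some $\tau$. This step
uses that the gauge group is abelian. For the Yang-Mills equation it
would be contradicted by instantons.

\subsubsection*{An outgoing solution stays outgoing}
We apply the monotonicity formula again, now on $[\tau,T]$ and with a
suitably placed vertex. This shows that $G(T)$ is small. The bound for
the energy dispersion follows at fixed time from Bernstein's inequality.

\medskip
For a global solution, the hypothesis of Theorem~\ref{thm:disp} holds
after a time translation. At a blow-up point it holds after the data
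outside the cone have been cut off. In both cases the criterion of
\cite{OT2} applies, and Theorem~\ref{thm:main} follows.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} collects notation and the quoted results.
Section~\ref{sec:mono} proves the two integral estimates described above.
Theorem~\ref{thm:disp} is proved in Section~\ref{sec:disp}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
From now on $E$ is an upper bound for the energy, and constants in
$\lesssim$ and $O(\cdot)$ may depend on $E$ but on nothing else. We write
$\nrm\cdot_p$ for the norm of $L^p(\R^4)$, $\omega=x/r$,
$\uL=\rd_t-\rd_r$ and $\Box=\rd^\mu\rd_\mu$. We use the Sobolev and Hardy
inequalities on $\R^4$, and the diamagnetic inequality
$\abs{X\abs\phi}\le\abs{D_X\phi}$ for real vector fields $X$.

For smooth solutions the energy-momentum tensor
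\[
 \calT_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda
 -\tfrac14m_{\mu\nu}F_{\kappa\lambda}F^{\kappa\lambda}
 +\Re(D_\mu\phi\overline{D_\nu\phi})
 -\tfrac12m_{\mu\nu}D^\lambda\phi\overline{D_\lambda\phi}
\]
is divergence free. The energy density is $\calT_{00}$, and it dominates
the length of the vector $(\calT_{0j})_j$. Hence the total energy is
conserved, and for any center $x$,
\begin{equation}\label{eq:speed}
 \calE_{B_R(x)}(t)\le\calE_{B_{R+\abs{t-t'}}(x)}(t'),\qquad
 \calE_{\R^4\setminus B_{R+\abs{t-t'}}(x)}(t')\le\calE_{\R^4\setminus B_R(x)}(t).
\end{equation}
By approximation these facts hold for admissible solutions. Such
solutions satisfy \eqref{eq:MKG} in the sense of distributions, and their
energy density is continuous in $t$ with values in $L^1$.

For Coulomb solutions, $F_{0j}=\rd_tA_j-\rd_jA_0$ is the Helmholtz
decomposition of the electric field. Writing $\calP$ for the projection
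onto divergence free fields, we have
\begin{gather}
 \Delta A_j=\rd^kF_{kj},\qquad \rd_tA_x=\calP F_{0x},\qquad
 (\rd_t^2-\Delta)A_x=\calP J_x,\label{eq:coulomb}\\
 \sum_{j<k}\nrm{F_{jk}}_2^2=\nrm{\nabla_xA_x}_2^2,\qquad
 \sum_j\nrm{F_{0j}}_2^2=\nrm{\rd_tA_x}_2^2+\nrm{\nabla_xA_0}_2^2 .
 \label{eq:hodge}
\end{gather}
In particular, using $\dot H^1\subset L^4$ and
$L^{4/3}\subset\dot H^{-1}$,
\begin{equation}\label{eq:basic}
 \nrm{\nabla_{t,x}A_x}_2+\nrm A_4+\nrm\phi_4\lesssim1,\qquad
 \nrm{J}_{\dot H^{-1}}\lesssim\nrm\phi_4\nrm{D\phi}_2\lesssim\nrm\phi_4 .
\end{equation}

\subsection{Results from earlier papers}\label{subsec:prev}
We use the following three results, each in both time directions.

\begin{theorem}[Local well-posedness {\cite[Section 6]{OT1}}]\label{thm:lwp}
For each $E>0$ there is $\delta_0(E)>0$ with the following property.
Suppose that Coulomb data in $\mathcal H^1$ have energy at most $E$, and
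energy less than $\delta_0(E)$ in every ball of radius $R$. Then they
have a unique admissible Coulomb development $(A,\phi)$ on $[-R,R]$, and
$\nrm{(A,\phi)}_{S[-R,R]}<\infty$. The solution depends continuously on
the data, and it is classical if the data are.
\end{theorem}

Some $R>0$ always satisfies the hypothesis. So Coulomb data in
$\mathcal H^1$ have a unique maximal admissible Coulomb development,
defined on an open interval. If the $S$ norm is finite on two overlapping
intervals, then it is finite on their union \cite[Section 3]{OT2}. In
particular it is finite on compact subintervals of the maximal interval.

\begin{theorem}[Local geometric uniqueness {\cite[Section 5]{OT1}}]\label{thm:uniq}
Consider two admissible solutions on an interval $I$, and let $t_0\in I$.
Suppose that their data at $t_0$ are related on $B_R$ by a gauge
transformation $\chi$ with $\nabla\chi\in L^4(B_R)$ and
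$\nabla^2\chi\in L^2(B_R)$. Then the solutions are gauge equivalent in
$\{t\in I,\ \abs x<R-\abs{t-t_0}\}$. In particular they have the same
energy density there.
\end{theorem}

\begin{theorem}[Energy dispersion criterion {\cite[Theorems 1.5 and 1.6]{OT2}}]
\label{thm:ED}
For each $E>0$ there is $\epsilon_0(E)>0$ with the following property.
Let $(A,\phi)$ be an admissible Coulomb solution on an open interval $I$,
with energy at most $E$ and with $\nrm{\phi[t]}_{ED}\le\epsilon_0(E)$ for
all $t\in I$. Then $\nrm{(A,\phi)}_{S[I]}<\infty$, and the solution
extends as an admissible Coulomb solution past any finite endpoint of
$I$.
\end{theorem}

\section{Conservation laws and monotonicity formulae}\label{sec:mono}

We first define the relevant densities and state the two estimates of
this section. Let $\theta_1,\theta_2,\theta_3$ be an orthonormal frame
tangent to the sphere $\rd B_r$. The null components of $F$ are
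\[
 \alpha_i=F(L,\theta_i),\quad \ualp_i=F(\uL,\theta_i),\quad
 \varrho=F(\rd_t,\rd_r),\quad \sigma=\big(F(\theta_i,\theta_j)\big)_{i<j}.
\]
Define the nonnegative densities
\begin{align*}
 h_-&=\Big|D_L\phi+\frac3{2r}\phi\Big|^2+\abs\alpha^2, &
 h_+&=\Big|D_{\uL}\phi-\frac3{2r}\phi\Big|^2+\abs\ualp^2,\\
 h_\phi&=\abs{\sD\phi}^2+\frac3{4r^2}\abs\phi^2, &
 h_0&=h_\phi+\varrho^2+\abs\sigma^2,
\end{align*}
and put $h=\frac14(h_-+h_++2h_0)$. The Maxwell Lagrangian is
\begin{equation}\label{eq:ell}
 \ell=\frac12\Big(\sum_{j<k}F_{jk}^2-\sum_jF_{0j}^2\Big)
 =\frac12\big(\abs\sigma^2-\varrho^2-\alpha\cdot\ualp\big),
 \qquad \abs\ell\le h .
\end{equation}
Expanding the squares gives
$h=\calT_{00}+\frac34r^{-3}\rd_r(r^2\abs\phi^2)$. The last term has
nonpositive integral over $\R^4\setminus B_R$. This is clear for
$\phi\in C_0^\infty$, and it extends to $\phi\in\dot H^1$ by density and
Hardy's inequality. Thus
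\begin{equation}\label{eq:h}
 \int_{\R^4\setminus B_R}h(t,x)\,\ud x\le\calE_{\R^4\setminus B_R}(t)
 \qquad(R\ge0).
\end{equation}

For a parameter $s\ge0$, which places the vertex of the cone at $t=-s$,
let
\[
 u=t+s-r,\qquad v=t+s+r,\qquad \rho_s=\sqrt{uv},\qquad
 q_s=\tfrac14\big(vh_-+uh_++2(t+s)h_0\big).
\]
Note that $q_s=q_0+sh$, and that $0\le q_0\le2th$ for $r\le t$. The
\emph{dilation energy} and, for $s>0$, the \emph{weighted energy} are
\[
 Q(t)=\int_{B_t}q_0\,\ud x,\qquad M_s(t)=\int_{B_t}\frac{q_s}{\rho_s}\,\ud x .
\]
On $B_t$ we have $\sqrt{st}\le\rho_s\le t+s\le v$, and therefore
\begin{equation}\label{eq:M}
 \frac14\int_{B_t}(h_-+h_0)\,\ud x\le M_s(t)\le\frac{Q(t)+sE}{\sqrt{st}} .
\end{equation}

In the rest of this section $(A,\phi)$ satisfies the hypotheses of
Theorem~\ref{thm:disp} with $t_0=1$. By \eqref{eq:speed} and
\eqref{eq:h},
\begin{equation}\label{eq:ext}
 \int_{\R^4}h\,\ud x\le E,\qquad
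 \int_{\R^4\setminus B_t}h\,\ud x\le T^{-3}\qquad(1\le t\le T).
\end{equation}
In particular $Q(1)\le2E$.

\begin{proposition}[Monotonicity]\label{prop:mono}
For $1\le s\le T$ and $1\le t_1\le t_2\le T$,
\[
 M_s(t_2)+\frac12\int_{t_1}^{t_2}\!\!\int_{B_t}\frac{h_\phi}{\rho_s}\,\ud x\,\ud t
 \le M_s(t_1)+O(T^{-1}).
\]
\end{proposition}

\begin{proposition}[Growth of the dilation energy]\label{prop:Q}
For $1\le\tau\le T$,
\[
 Q(\tau)\lesssim1+\int_1^\tau\nrm{\phi(t)}_4\,\ud t .
\]
\end{proposition}

Both are consequences of one identity, which we derive first.

\subsection{The weighted dilation identity}

\begin{lemma}\label{lem:dil}
Let $0\le s\le T$ and $S=(t+s)\rd_t+r\rd_r$. Let $w(t,r)$ be a $C^1$
function on $\{1\le t\le T,\ 0\le r\le t\}$ with
$\abs w,\abs{\rd_tw},\abs{\rd_rw}\le1$. Then for $1\le t_1\le t_2\le T$,
\begin{equation}\label{eq:dil}
\begin{aligned}
 \Big[\int_{B_t}wq_s\,\ud x\Big]_{t=t_1}^{t=t_2}
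 ={}&\int_{t_1}^{t_2}\!\!\int_{B_t}\Big(w\ell
 +\frac14\big(vh_-\,\uL w+uh_+\,Lw+2h_0\,Sw\big)\Big)\ud x\,\ud t\\
 &+O(T^{-1}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\pfstep{Step 1: A conservation law in $(t,r)$}
Let $p_s=\frac14(vh_--uh_+-2rh_0)$, and write
$\brk X=r^3\int_{\Sph^3}X(t,r\omega)\,\ud\omega$. We claim that every
smooth solution satisfies
\begin{equation}\label{eq:law}
 \rd_t\brk{q_s}-\rd_r\brk{p_s}=\brk\ell .
\end{equation}
By time translation it suffices to treat $s=0$. Put $n=\abs\phi^2$. The
equation for $\phi$ gives $\Box n=2D^\mu\phi\overline{D_\mu\phi}$, so
\[
 \rd^\mu(\calT_{\mu\nu}S^\nu)=m^{\mu\nu}\calT_{\mu\nu}=-\ell-\tfrac34\Box n .
\]
Hence $Z_\mu=\calT_{\mu\nu}S^\nu+\frac34\rd_\mu n$ has divergence
$-\ell$. Integrating over spheres, we get
\begin{equation}\label{eq:Z}
 \rd_t\brk{Z_t}-\rd_r\brk{Z_r}=\brk\ell .
\end{equation}
Since $S=\frac12(vL+u\uL)$,
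\begin{align*}
 Z_t&=\tfrac14\big(v\calT_{LL}+u\calT_{\uL\uL}+2t\calT_{L\uL}\big)+\tfrac34\rd_tn,\\
 Z_r&=\tfrac14\big(v\calT_{LL}-u\calT_{\uL\uL}-2r\calT_{L\uL}\big)+\tfrac34\rd_rn .
\end{align*}
Here $\calT_{LL}=\abs{D_L\phi}^2+\abs\alpha^2$,
$\calT_{\uL\uL}=\abs{D_{\uL}\phi}^2+\abs\ualp^2$ and
$\calT_{L\uL}=\abs{\sD\phi}^2+\varrho^2+\abs\sigma^2$. Therefore
\[
 h_-=\calT_{LL}+\frac{3Ln}{2r}+\frac{9n}{4r^2},\qquad
 h_+=\calT_{\uL\uL}-\frac{3\uL n}{2r}+\frac{9n}{4r^2},\qquad
 h_0=\calT_{L\uL}+\frac{3n}{4r^2}.
\]
Using $vL-u\uL=2(r\rd_t+t\rd_r)$ and $vL+u\uL=2(t\rd_t+r\rd_r)$, we find
\begin{align*}
 q_0-Z_t&=\frac{3t}{4r}\rd_rn+\frac{3t}{2r^2}n=r^{-3}\rd_r\big(\tfrac34tr^2n\big),\\
 p_0-Z_r&=\frac{3t}{4r}\rd_tn+\frac3{4r}n=r^{-3}\rd_t\big(\tfrac34tr^2n\big).
\end{align*}
These two terms cancel in $\rd_t\brk{q_0}-\rd_r\brk{p_0}$. So
\eqref{eq:law} follows from \eqref{eq:Z}.

\pfstep{Step 2: Integration}
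Extend $w$ to $r>t$ by $w(t,r)=w(t,t)\max\{0,1+t-r\}$. The extension is
Lipschitz, with an absolute constant. For a smooth solution, multiply
\eqref{eq:law} by $w$ and integrate. There is no boundary term at $r=0$,
because $\brk{p_s}=O(r)$ there. We obtain
\begin{equation}\label{eq:exact}
 \Big[\int_{\R^4}wq_s\,\ud x\Big]_{t=t_1}^{t=t_2}
 =\int_{t_1}^{t_2}\!\!\int_{\R^4}\big(w\ell+q_s\rd_tw-p_s\rd_rw\big)\,\ud x\,\ud t .
\end{equation}
By the Sobolev and Hardy inequalities, $h_\pm$, $h_0$ and $\ell$ converge
in $C_tL^1_x$ along the approximations in Definition~\ref{def:adm}. Hence
\eqref{eq:exact} holds for our admissible solution.

In the region $t<r<t+1$ we have $\abs\ell+\abs{q_s}+\abs{p_s}\lesssim Th$.
By \eqref{eq:ext}, this region contributes $O(T^2\cdot T^{-3})$ to
\eqref{eq:exact}. Finally,
\[
 q_s\rd_tw-p_s\rd_rw=\tfrac14\big(vh_-\,\uL w+uh_+\,Lw+2h_0\,Sw\big).\qedhere
\]
\end{proof}

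\subsection{Proof of Proposition~\ref{prop:mono}}
Take $w=\rho_s^{-1}=(uv)^{-1/2}$. For $r\le t$ we have
$v\ge u\ge s\ge1$. Hence $w\le1$ and
$\abs{\rd_tw},\abs{\rd_rw}\le v(uv)^{-3/2}\le1$, so
Lemma~\ref{lem:dil} applies. Since $\uL w=-w/u$, $Lw=-w/v$ and $Sw=-w$,
the integrand on the right of \eqref{eq:dil} is
\[
 \frac1{\rho_s}\Big(\ell-\frac v{4u}h_--\frac u{4v}h_+-\frac12h_0\Big).
\]
By \eqref{eq:ell} and the Cauchy-Schwarz inequality,
\[
 \ell\le\frac v{4u}\abs\alpha^2+\frac u{4v}\abs\ualp^2
 +\frac12\big(\varrho^2+\abs\sigma^2\big).
\]
So the integrand is at most $-h_\phi/(2\rho_s)$.\qed

\subsection{Equipartition and proof of Proposition~\ref{prop:Q}}
Write $\Lambda(\tau)=1+\int_1^\tau\nrm{\phi(t)}_4\,\ud t$. We apply
Lemma~\ref{lem:dil} with $w=1$ and $s=0$. By \eqref{eq:ext} the integral
of $\ell$ may be extended to all of $\R^4$, so that
\[
 Q(\tau)=Q(1)+\int_1^\tau\!\!\int_{\R^4}\ell\,\ud x\,\ud t+O(T^{-1}).
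\]
By \eqref{eq:hodge},
$2\int\ell\,\ud x\le\nrm{\nabla_xA_x}_2^2-\nrm{\rd_tA_x}_2^2$. It
therefore suffices to prove
\begin{equation}\label{eq:equi}
 \Big|\int_1^\tau\big(\nrm{\nabla_xA_x}_2^2-\nrm{\rd_tA_x}_2^2\big)\,\ud t\Big|
 \lesssim\Lambda(\tau).
\end{equation}

We first remove a small free wave, so that what remains lies in $L^2$.
At $t=1$, split $F=F^{\mathrm{in}}+F^{\mathrm{out}}$, where
$F^{\mathrm{in}}=\mathbf 1_{B_1}F$. Let $W$ be the free wave with
\[
 W_j(1)=\Delta^{-1}\rd^kF^{\mathrm{out}}_{kj},\qquad
 \rd_tW(1)=\calP F^{\mathrm{out}}_{0x},
\]
and let $V=A_x-W$. Then $\nrm{\nabla_{t,x}W(t)}_2\lesssim T^{-3/2}$ for
all $t$. By \eqref{eq:basic}, we have $\nrm{\nabla_{t,x}V}_2\lesssim1$,
and replacing $A_x$ by $V$ changes the integral in \eqref{eq:equi} by
$O(\tau T^{-3/2})=O(1)$.

By \eqref{eq:coulomb}, $(\rd_t^2-\Delta)V=\calP J_x$, and the data of $V$
are given by the same formulae as those of $W$, with $F^{\mathrm{in}}$ in
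place of $F^{\mathrm{out}}$. Since $F^{\mathrm{in}}$ is supported in the
unit ball,
\[
 \nrm{V(1)}_2+\nrm{\rd_tV(1)}_{\dot H^{-1}}
 \lesssim\nrm{F^{\mathrm{in}}}_{4/3}\lesssim\nrm{F(1)}_2\lesssim1 .
\]
The energy estimate for the wave equation in $L^2\times\dot H^{-1}$ and
\eqref{eq:basic} now give
\[
 \nrm{V(t)}_2\lesssim1+\int_1^t\nrm{J(t')}_{\dot H^{-1}}\,\ud t'\lesssim\Lambda(t).
\]
Thus $V\in C^1_tL^2\cap C_t\dot H^1$ and $\rd_t^2V\in C_t\dot H^{-1}$,
which justifies the identity
\[
 \nrm{\nabla_xV}_2^2-\nrm{\rd_tV}_2^2
 =-\frac{\ud}{\ud t}(V,\rd_tV)_{L^2}+(V,\calP J_x).
\]
Integrate it over $[1,\tau]$. The boundary terms are $O(\Lambda(\tau))$.
The last term is bounded by
$\nrm{\nabla_xV}_2\nrm J_{\dot H^{-1}}\lesssim\nrm\phi_4$. This proves
\eqref{eq:equi}.\qed

\section{Decay of the energy dispersion}\label{sec:disp}

We need two estimates at fixed time.

\begin{lemma}\label{lem:fixed}
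An admissible Coulomb solution with energy at most $E$ satisfies
\begin{equation}\label{eq:fixed}
 \nrm{\phi(t)}_4^{8/3}\lesssim\int_{\R^4}h_\phi(t,x)\,\ud x,\qquad
 \nrm{\phi[t]}_{ED}\lesssim G(t)^{3/8}.
\end{equation}
\end{lemma}

\begin{proof}
On the cylinder $\R\times\Sph^3$, let
$U(y,\omega)=e^y\abs{\phi(t,e^y\omega)}$. Then $\nrm U_{L^4}=\nrm\phi_4$.
By the diamagnetic and Hardy inequalities,
\[
 \nrm{\rd_yU}_{L^2}\lesssim1,\qquad
 \int_\R\nrm{U(y)}_{H^1(\Sph^3)}^2\,\ud y\lesssim\int_{\R^4}h_\phi\,\ud x .
\]
The fundamental theorem of calculus gives
\[
 \sup_y\int_{\Sph^3}U^3\,\ud\omega\le3\nrm U_{L^4}^2\nrm{\rd_yU}_{L^2}
 \lesssim\nrm\phi_4^2 .
\]
By H\"older's inequality and the embedding
$H^1(\Sph^3)\subset L^6(\Sph^3)$,
\[
 \nrm\phi_4^4\le\int_\R\nrm{U(y)}_{L^3(\Sph^3)}^2\nrm{U(y)}_{L^6(\Sph^3)}^2\,\ud y
 \lesssim\nrm\phi_4^{4/3}\int_{\R^4}h_\phi\,\ud x .
\]
This is the first estimate. It implies $\nrm\phi_4\lesssim G^{3/8}$.

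For the second, use $\rd_r\phi=\dvg(\omega\phi)-3\phi/r$ to write
\[
 \rd_t\phi=\Big(D_L\phi+\frac3r\phi-iA(L)\phi\Big)-\dvg(\omega\phi).
\]
By \eqref{eq:basic}, the term in parentheses has $L^2$ norm
$\lesssim G^{1/2}+\nrm\phi_4$. Bernstein's inequalities
$\nrm{P_k\psi}_\infty\lesssim2^{2k}\nrm\psi_2$ and
$\nrm{P_k\psi}_\infty\lesssim2^k\nrm\psi_4$ then give
$\nrm{\phi[t]}_{ED}\lesssim G^{1/2}+\nrm\phi_4$. Since $G\lesssim1$, this
is $\lesssim G^{3/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
By Lemma~\ref{lem:fixed}, it suffices to prove the bound for $G$ in
\eqref{eq:disp}. This bound and the hypotheses are scale invariant, so we
may assume $t_0=1$. Put $\lambda=(\log T)^{-3/8}$, and note that
$T^{-1/2}\le\lambda\le1$.

\pfstep{Step 1: Decay of $\phi$ on average}
Apply Proposition~\ref{prop:mono} on $[1,T]$ with $s=1$. We have
$M_1(1)\le3E$ by \eqref{eq:M}, and $\rho_1\le2t$. The exterior of the
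cone is controlled by \eqref{eq:ext}. Together with
Lemma~\ref{lem:fixed}, this gives
\[
 \int_1^T\nrm{\phi(t)}_4^{8/3}\,\frac{\ud t}t
 \lesssim\int_1^T\!\!\int_{\R^4}h_\phi\,\ud x\,\frac{\ud t}t\lesssim1 .
\]
By H\"older's inequality,
$\int_1^T\nrm{\phi(t)}_4\,\frac{\ud t}t\lesssim(\log T)^{5/8}=\lambda\log T$.

\pfstep{Step 2: A time at which the solution is outgoing}
By Proposition~\ref{prop:Q} and Fubini's theorem,
\[
 \int_1^T\frac{Q(\tau)}\tau\,\frac{\ud\tau}\tau
 \lesssim1+\int_1^T\nrm{\phi(t)}_4\,\frac{\ud t}t\lesssim\lambda\log T .
\]
Since $Q\ge0$, there is $\tau\in[T^{1/2},T]$ with
$Q(\tau)\lesssim\lambda\tau$.

\pfstep{Step 3: Propagation to time $T$}
Let $s=\lambda\tau$, so that $1\le s\le T$. By \eqref{eq:M},
\[
 M_s(\tau)\le\frac{Q(\tau)+\lambda\tau E}{\lambda^{1/2}\tau}\lesssim\lambda^{1/2}.
\]
Proposition~\ref{prop:mono} on $[\tau,T]$ gives
$M_s(T)\lesssim\lambda^{1/2}+T^{-1}$. Using the lower bound in
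\eqref{eq:M} inside $B_T$, and \eqref{eq:ext} outside, we conclude that
\[
 G(T)\lesssim\int_{\R^4}(h_-+h_0)(T,x)\,\ud x\lesssim\lambda^{1/2}
 =(\log T)^{-3/16}.\qedhere
\]
\end{proof}

\section{Proof of global well-posedness and scattering}\label{sec:proof}

\subsection{Truncation of the data}
Near a blow-up point we must discard the energy outside the cone while
keeping the Gauss equation. The excision and gluing theorem of \cite{OT1}
does this. The following elementary version is enough for us.

\begin{lemma}\label{lem:cut}
Given $E,\varepsilon>0$, there is $K\ge1$ with the following property.
Let $(a,e,f,g)\in\mathcal H^1$ be Coulomb data with energy at most $E$,
and let $R>0$. Then there are Coulomb data in $\mathcal H^1$ that are
gauge equivalent to $(a,e,f,g)$ on $B_R$, in the sense of
Theorem~\ref{thm:uniq}, and whose total energy is at most
$\calE_{B_{KR}}[a,e,f,g]+\varepsilon$.
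\end{lemma}

\begin{proof}
The measure $\mu=(\calT_{00}+\abs a^4+\abs f^4)\,\ud x$ is scale
invariant, and it has mass $O(1)$ by \eqref{eq:basic}. Let $K=2^N$. One
of the $N$ dyadic annuli between $B_R$ and $B_{KR}$, call it $\Omega$,
has $\mu(\Omega)\lesssim N^{-1}$. Rescale so that
$\Omega=B_2\setminus B_1$; then $R\le1\le KR$.

Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.
The function $b=e\cdot\nabla(\eta^2)$ is supported in $\Omega$. Define
\[
 (a',f',g')=\eta\,(a,f,g),\qquad e'=\eta^2e-e'',\qquad
 e''(r\omega)=\frac\omega{r^3}\int_0^rb(y\omega)\,y^3\,\ud y .
\]
The field $e''$ vanishes in $B_1$ and satisfies $\dvg e''=b$. Since
$r^{-3}\in L^2(\R^4\setminus B_1)$, the Cauchy-Schwarz inequality gives
$\nrm{e''}_2\lesssim\nrm b_2\lesssim\mu(\Omega)^{1/2}$. Thus
$\dvg e'=\eta^2\Im(f\bar g)=\Im(f'\overline{g'})$. So the primed data lie
in $\mathcal H^1$, and they agree with the original data on $B_1$.

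Outside $B_2$ only $e''$ is nonzero. On $\Omega$ we have
\[
 \ud a'=\eta\,\ud a+\ud\eta\wedge a,\qquad
 (\nabla+ia')f'=\eta(\nabla+ia)f+f\nabla\eta+i\eta(\eta-1)af .
\]
By H\"older's inequality, the energy of the primed data outside $B_1$ is
$\lesssim\mu(\Omega)+\mu(\Omega)^{1/2}\lesssim N^{-1/2}$. This is at most
$\varepsilon$ when $N$ is large. Finally, apply the gauge transformation
$\chi=\Delta^{-1}\dvg a'$, for which $\nabla\chi\in H^1\subset L^4$. The
resulting data are Coulomb, lie in $\mathcal H^1$, and have the same
energy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $(A,\phi)$ be the maximal admissible Coulomb development of the data.
Its uniqueness is part of Theorem~\ref{thm:lwp}. By time reversal it
suffices to consider its forward interval of existence $[0,T_+)$.

Let $E$ be the energy of the data plus one, and write
$\delta_0=\delta_0(E)$. Fix $T\ge3$ so large that
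\[
 \varepsilon:=T^{-3}<\tfrac12\delta_0,\qquad
 C(E)(\log T)^{-9/128}\le\epsilon_0(E).
\]
By Theorem~\ref{thm:disp}, every admissible Coulomb solution on $[t/T,t]$
with $t>0$ and energy at most $E$ satisfies
\begin{equation}\label{eq:crit}
 \calE_{\R^4\setminus B_{t/T}}(t/T)\le\varepsilon
 \quad\Longrightarrow\quad\nrm{\phi[t]}_{ED}\le\epsilon_0(E).
\end{equation}
Steps 1--3 below show by contradiction that $T_+=\infty$. Step 4 proves
the global bound.

\pfstep{Step 1: A point of concentration}
Suppose that $T_+<\infty$, and let $t_n\uparrow T_+$. By
Theorem~\ref{thm:lwp} and maximality, there are points $x_n$ with
$\calE_{B_{T_+-t_n}(x_n)}(t_n)\ge\delta_0$. By \eqref{eq:speed},
\[
 \calE_{B_{T_+-t}(x_n)}(t)\ge\delta_0\qquad(0\le t\le t_n).
\]
Taking $t=0$ shows that the $x_n$ are bounded. At a limit point of the
$x_n$, the same inequality holds for all $t<T_+$.

Translate this point to the origin and replace $t$ by $T_+-t$. We obtain
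a solution on $(0,T_+]$, still called $(A,\phi)$, for which
$\calE_{B_t}(t)\ge\delta_0$. By \eqref{eq:speed} this quantity is
nondecreasing in $t$, so
\[
 E_*:=\lim_{t\downarrow0}\calE_{B_t}(t)=\inf_t\calE_{B_t}(t)\ge\delta_0 .
\]

\pfstep{Step 2: Removal of the exterior energy}
Let $K$ be given by Lemma~\ref{lem:cut} for $E$ and $\varepsilon/2$.
Choose $t_1$ with $\calE_{B_{t_1}}(t_1)<E_*+\varepsilon/2$. For
$t_0\in(0,t_1)$ small enough, \eqref{eq:speed} gives
\[
 \calE_{B_{Kt_0}}(t_0)\le\calE_{B_{t_1+Kt_0}}(t_1)<E_*+\varepsilon/2 .
\]
Apply Lemma~\ref{lem:cut} with $R=t_0$ to the data at time $t_0$. Let
$(\tilde A,\tilde\phi)$ be the maximal backward development of the new
data, defined on $(T_-,t_0]$, and denote its local energy by
$\tilde\calE$. Its total energy is at most $E_*+\varepsilon\le E$.

By Theorem~\ref{thm:uniq}, the two solutions have the same energy density
on $B_t$ for $\max\{T_-,0\}<t\le t_0$. For these $t$ it follows that
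\begin{equation}\label{eq:tilde}
 \tilde\calE_{B_t}(t)\ge E_*,\qquad
 \tilde\calE_{\R^4\setminus B_t}(t)\le\varepsilon .
\end{equation}

We claim that $T_-\le0$. Otherwise the energy densities of $(A,\phi)$ at
times $t\in[T_-,t_0]$ form a compact subset of $L^1$. Hence there is
$R>0$ such that $\calE_{B_R(x)}(t)<\delta_0/2$ for all $x$ and all such
$t$. Then
\[
 \tilde\calE_{B_R(x)}(t)\le\calE_{B_R(x)}(t)+\varepsilon<\delta_0
 \qquad(T_-<t\le t_0),
\]
and Theorem~\ref{thm:lwp} continues $(\tilde A,\tilde\phi)$ past $T_-$.
This contradicts maximality and proves the claim.

\pfstep{Step 3: Exclusion of blow-up}
Now \eqref{eq:tilde} holds for all $t\in(0,t_0]$. By \eqref{eq:crit},
$\nrm{\tilde\phi[t]}_{ED}\le\epsilon_0(E)$ on $(0,t_0)$. By
Theorem~\ref{thm:ED}, $(\tilde A,\tilde\phi)$ extends past $t=0$. Its
energy density is then continuous in $L^1$ at $t=0$, so
$\tilde\calE_{B_t}(t)\to0$ as $t\downarrow0$. This contradicts
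\eqref{eq:tilde}. Hence $T_+=\infty$.

\pfstep{Step 4: The global bound}
Return to the original solution, and choose $R>0$ with
$\calE_{\R^4\setminus B_R}(0)\le\varepsilon$. Translate time so that the
initial time is $R$. By \eqref{eq:speed},
$\calE_{\R^4\setminus B_t}(t)\le\varepsilon$ for all $t\ge R$. By
\eqref{eq:crit}, $\nrm{\phi[t]}_{ED}\le\epsilon_0(E)$ for all $t\ge TR$.
Theorem~\ref{thm:ED} shows that the $S$ norm is finite on $(TR,\infty)$.
The same argument applies in the past. The norm is also finite on every
compact interval, so $\nrm{(A,\phi)}_{S[\R]}<\infty$.\qed

\end{document}
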